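\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm, enumerate, hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[lem]{Definition}
\newtheorem{remark}[lem]{Remark}
\newtheorem{example}[lem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}

\begin{document}

\title{\bf Fock spaces that are Bergman spaces and the threshold for rigidity of unbounded domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\varphi(z)=h(|z|)$ be a continuous plurisubharmonic weight on $\C^n$, $n\geq 2$, whose Fock space is infinite dimensional. We show that the K\"ahler metric of its reproducing kernel is the Bergman metric of a domain if and only if $\int_1^\infty h(r)r^{-2}\,dr<\infty$. In that case it is the Bergman metric of uncountably many inequivalent domains. Consequently, the same integral decides how fast the volume of an unbounded domain must decay for the Bergman kernel to determine the domain. We also construct pseudoconvex domains that are not Reinhardt, even up to a null set, but on which the monomials are orthogonal.
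\end{abstract}

{\let\thefootnote\relax\footnotetext{Keywords. Bergman kernel, Bergman metric, Fock space, moment problem, unbounded domain.\\
Mathematics Subject Classification. Primary 32A25; Secondary 32A36, 32F45, 44A60.}}

\section{Introduction}

A Hilbert space of holomorphic functions with reproducing kernel $K$ gives rise to the form $i\partial\bar\partial\log K(z,z)$. For the space $A^2(D)$ of square integrable holomorphic functions on a domain $D\subset\C^n$, this construction yields the Bergman kernel $K_D$ and the Bergman metric $\omega_D$. A second family of examples comes from continuous real functions $\varphi$ on $\C^n$, through the Fock spaces
$$
\F_\varphi=\Big\{f\in\mathcal O(\C^n):\ \|f\|_\varphi^2=\int_{\C^n}|f|^2e^{-\varphi}\,dV<\infty\Big\}.
$$
We write $K_\varphi$ and $\omega_\varphi$ for the kernel and the form of $\F_\varphi$. The Gaussian weight $\varphi=|z|^2$ has $K_\varphi(z,\zeta)=\pi^{-n}e^{\langle z,\zeta\rangle}$, and $\omega_\varphi$ is then the Euclidean metric.

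Call a connected complex manifold \emph{Bergman-nondegenerate} if its Bergman kernel has no zeros on the diagonal, its Bergman metric is positive definite, and for any two distinct points some $L^2$ holomorphic top form vanishes at exactly one of them. The Gaussian model does not occur among such manifolds.

\begin{thmA}[Huang--Li, with Treuer \cite{HL}]
The Bergman metric of a Bergman-nondegenerate manifold is never flat.
\end{thmA}

The Fubini--Study model behaves differently. Starting from Wiegerinck's domains with finite dimensional Bergman space \cite{Wi}, Huang and Li \cite{HL} found unbounded domains whose Bergman metric has constant positive holomorphic sectional curvature. Bhat, Ganguly, Nandi and Xiao \cite{BGNX} then produced uncountably many inequivalent domains with the same polynomial Bergman kernel. Heier, Mudaliar and Zuo \cite{HMZ} studied the breaking of symmetry among domains of this curvature type.

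For bounded domains, on the other hand, the Bergman kernel essentially determines the domain \cite[Theorem 1.3]{BGNX}. Following \cite{ETX25}, a relatively closed set $E\subset D$ is \emph{Bergman-negligible} if it has measure zero and all $L^2$ holomorphic functions on $D\setminus E$ extend to $D$. The next result builds on work of Mok \cite{Mo}.

\begin{thmB}[Ebenfelt--Treuer--Xiao \cite{ETX26}; see also Yuan \cite{Yu}]
Let $M,D\subset\C^n$ be bounded domains, with $\omega_D$ complete. Every local holomorphic isometry from $(M,\omega_M)$ to $(D,\omega_D)$ extends to a biholomorphism from $M$ onto the complement of a Bergman-negligible subset of $D$.
\end{thmB}

Between the bounded domains and the finite dimensional examples lie the unbounded domains whose Bergman spaces contain all polynomials. For these, the results above leave two questions open. Which Fock kernels are Bergman kernels? How far from bounded can a domain be and still be determined by its kernel? We answer the first question for all radial plurisubharmonic weights, and find the exact threshold in the second.

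\begin{definition}
A \emph{radial weight} is a function $\varphi(z)=h(|z|)$ on $\C^n$, where $h:[0,\infty)\to\R$ is continuous, nondecreasing and convex as a function of $\log r$, and $h(r)/\log r\to\infty$ as $r\to\infty$.
\end{definition}

These are precisely the continuous, unitarily invariant plurisubharmonic functions with $\dim\F_\varphi=\infty$. For such a weight, the monomials form an orthogonal basis of $\F_\varphi$. We call two domains \emph{inequivalent} if they cannot be made biholomorphic by deleting Bergman-negligible subsets.

\begin{theorem}\label{main}
Let $\varphi(z)=h(|z|)$ be a radial weight on $\C^n$, $n\geq2$. The following are equivalent:
\begin{enumerate}[{\rm (1)}]
\item There are an $n$-dimensional Bergman-nondegenerate manifold $M$, a nonempty open set $U\subset M$ and a holomorphic map $f:U\to\C^n$ with $\omega_M=f^*\omega_\varphi$.
\item There are a domain $\Omega\subset\C^n$ and a constant $c>0$ with $K_\Omega=cK_\varphi$ on $\Omega\times\Omega$.
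\item For one constant $c$, there are continuum many pairwise inequivalent domains as in {\rm (2)}, each with trivial automorphism group.
\item The function $h$ satisfies
\begin{equation}\label{int}
\int_1^\infty\frac{h(r)}{r^2}\,dr<\infty .
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}\label{rmk}
\begin{enumerate}
\item The metric of the weight $|z|^p$ is a Bergman metric exactly when $0<p<1$. Theorem A is the case $p=2$.
\item The main work lies in the existence statement. It requires neither symmetry nor plurisubharmonicity of the weight; see Theorem \ref{general}. Necessity is proved only for radial weights.
\item Every holomorphic function on the domains that we construct for (3) extends to $\C^n$, so these domains are not pseudoconvex. When $n=1$, statement (2) always fails; see Example \ref{ex3}.
\end{enumerate}
\end{remark}

We turn to the second question. For a radial weight $\varphi$, let $\D_\varphi$ be the class of domains $D\subset\C^n$ with
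$$
\int_De^{\varphi}\,dV<\infty .
$$
This class contains all bounded domains. If $D\in\D_\varphi$, then $A^2(D)$ contains the polynomials.

\begin{cor}\label{cor1}
Let $\varphi$ be a radial weight on $\C^n$, $n\geq2$.
\begin{enumerate}[{\rm (1)}]
\item Suppose that \eqref{int} fails, and let $D\in\D_\varphi$. If $D'$ is any domain with $K_{D'}(z,z)=K_D(z,z)$ on a nonempty open subset of $D\cap D'$, then $D$ and $D'$ differ by a null set.

If moreover the polynomials are dense in $A^2(D)$, then every local holomorphic isometry from an $n$-dimensional Bergman-nondegenerate manifold $M$ to $D$ extends to a biholomorphism from $M$ onto a domain $D'$. Both $D$ and $D'$ are complements of Bergman-negligible subsets of $D\cup D'$.
\item Suppose that \eqref{int} holds. Then $\D_\varphi$ contains continuum many pairwise inequivalent domains that contain the origin and whose Bergman kernels are restrictions of one function. On each of them the monomials form an orthogonal basis of the Bergman space.
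\end{enumerate}
\end{cor}

Thus the bound $\int_De^{\epsilon|z|}dV<\infty$ forces uniqueness for every $\epsilon>0$, while $\int_De^{|z|^p}dV<\infty$ does so for no $p<1$.

Our second application concerns a problem of Ganguly and Treuer \cite{GT}. They asked whether the rotational symmetries of a domain can be read off from the orthogonality relations of the monomials, and showed that they can under a Carleman-type condition on the norms of the monomials. In general the answer is negative, even for simply connected plane domains, and \eqref{int} again marks the dividing line. By a \emph{rotation} we mean a map $z\mapsto(e^{i\theta_1}z_1,\dots,e^{i\theta_n}z_n)$.

\begin{cor}\label{cor2}
Let $\varphi$ be a radial weight on $\C^n$, $n\geq1$.
\begin{enumerate}[{\rm (1)}]
\item If \eqref{int} fails, then every $D\in\D_\varphi$ on which the monomials are orthogonal is invariant, up to a null set, under each rotation.
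\item If \eqref{int} holds, then there is a product $D\in\D_\varphi$ of simply connected plane domains on which the monomials are orthogonal, and which is not invariant, even up to a null set, under any rotation other than the identity.
\end{enumerate}
\end{cor}

Part (1) is a version of the theorem of \cite{GT}, included to display the dichotomy. The domain in part (2) is biholomorphic to the polydisc.

The uniqueness statements above use a known method, which recovers a measure from a reproducing kernel through a determinate moment problem \cite{HL, GT, ETX25}. The existence statements use the indeterminate case. We replace the weight by a characteristic function, one spherical shell at a time. Each replacement disturbs infinitely many moments, and we correct all of them exactly by changing the weight farther out. The estimate that permits this is a version in several variables of Krein's logarithmic integral argument \cite{Kr}.

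Section \ref{prelim} collects what we need about moments and local isometries. Theorem \ref{main} is proved in Section \ref{proofsec}: the estimate is in \S\ref{sub1}, the correction scheme in \S\ref{sub2}, and the construction of the domains in \S\ref{sub3}. Section \ref{corsec} contains the proofs of the corollaries, and Section \ref{exsec} gives examples.

\section{Preliminaries}\label{prelim}

We write $|E|$ for the Lebesgue measure of a set $E$, and $B_r=\{z\in\C^n:|z|<r\}$.

\subsection{The moment problem}

A positive Borel measure $\mu$ on $\C^n$ that integrates all polynomials is \emph{determinate} if no other such measure has the same moments $\int z^\alpha\bar z^\beta d\mu$. By the multivariate Carleman theorem (\cite{Nu}; see also \cite[Chapter 14]{Sc}), $\mu$ is determinate if
\begin{equation}\label{carleman}
\sum_{k\geq1}\Big(\int|z|^{2k}\,d\mu\Big)^{-1/(2k)}=\infty .
\end{equation}
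The link between \eqref{carleman} and \eqref{int} is classical in the theory of quasi-analytic classes \cite[Chapter IV]{Ko}. We include the short proof.

\begin{lem}\label{determinate}
Let $\varphi=h(|z|)$ be a radial weight for which \eqref{int} fails. Every positive measure $\mu$ with $\int e^\varphi d\mu<\infty$ is determinate. The measure $e^{-\varphi}dV$ is determinate as well.
\end{lem}

\begin{proof}
Let $N(r)$ be the right derivative of $h$ with respect to $\log r$. It is nondecreasing and unbounded. Put $r_k=\inf\{r\geq1:N(r)\geq k\}$. For $r\geq 1$ we have $N(r)\leq1+\#\{k\geq1:r_k\leq r\}$, so
$$
\infty=\int_1^\infty\frac{h(r)-h(1)}{r^2}\,dr=\int_1^\infty\frac{N(r)}{r^2}\,dr\leq1+\sum_{k\geq1}\frac1{r_k}.
$$
Since $(r_k)$ is nondecreasing, also $\sum1/r_{2k}=\infty$. The function $r^ke^{-h(r)}$ is nonincreasing for $r\geq r_k$, hence it is at most $e^{-h(0)}r_k^k$ for all $r\geq 0$. Thus $\int|z|^{2k}d\mu\leq Cr_{2k}^{2k}$, and \eqref{carleman} follows. For the last assertion, apply this to the weight $\varphi/2$ and the measure $e^{-\varphi}dV$.
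\end{proof}

\subsection{Calabi's argument}

Let $M$ be a connected $n$-dimensional complex manifold, and let $H_1$ be a Hilbert space of holomorphic functions or $n$-forms on $M$ with reproducing kernel $K_1$. Let $H_2$ be a Hilbert space of holomorphic functions on a domain $X\subset\C^n$, containing the polynomials, with reproducing kernel $K_2$. Suppose that $f$ is a local holomorphic isometry from $M$ to $X$ for the associated metrics. The two potentials differ by a pluriharmonic function. Hence, on a small coordinate ball $U\subset M$, the map $f$ is biholomorphic onto its image and
\begin{equation}\label{kernels}
K_1(p,p)=|\psi(p)|^2K_2(f(p),f(p)),\qquad p\in U,
\end{equation}
with $\psi$ holomorphic and nowhere zero. The first part of the next lemma is Calabi's rigidity theorem \cite{Ca} in the language of kernels.

\begin{lem}\label{calabi}
Assume \eqref{kernels}. There is a unitary map $T:H_2\to H_1$ with $Tg=(g\circ f)\psi$ on $U$. Moreover, $\psi$ extends to an element of $H_1$, the map $f$ extends to a holomorphic map $F:M\to\C^n$, and $TP=(P\circ F)\psi$ on $M$ for every polynomial $P$.
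\end{lem}

\begin{proof}
Polarization gives $K_1(p,q)=\psi(p)\overline{\psi(q)}K_2(f(p),f(q))$ on $U\times U$. So the assignment $K_2(\cdot,f(q))\mapsto K_1(\cdot,q)/\overline{\psi(q)}$, $q\in U$, preserves inner products. Both families have dense span by the identity theorem, and this defines $T$.

The element $T1$ extends $\psi$, and the meromorphic function $F_j=Tz_j/T1$ extends $f_j$. For every $k$, the product $F_j^k\psi=T(z_j^k)$ is holomorphic. Since $\psi$ vanishes to finite order along any hypersurface, $F_j$ has no poles. The formula for $TP$ follows by analytic continuation.
\end{proof}

\begin{lem}\label{embed}
Let $w$ be a positive continuous function on a domain $X\subset\C^n$ such that $\mu=w\chi_X\,dV$ is determinate. Suppose that the polynomials are dense in $H_2=\mathcal O(X)\cap L^2(\mu)$. Let $H_1$ be the Bergman space of a Bergman-nondegenerate manifold $M$, and assume \eqref{kernels}. Then $F$ is a biholomorphism onto a domain $D'\subset\C^n$, and there is a nowhere zero $a\in\mathcal O(D')$ with
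$$
|a|^2\chi_{D'}=w\chi_X\quad\text{almost everywhere.}
$$
\end{lem}

\begin{proof}
The forms $(P\circ F)\psi$ are dense in $H_1$. As $K_1$ has no zeros on the diagonal, $\psi$ has no zeros. If $F(p)=F(q)$, then $\sigma/\psi$ takes equal values at $p$ and $q$ for every $\sigma\in H_1$, so $p=q$. Thus $F$ is injective, and hence biholomorphic onto a domain $D'$. Write $\psi=F^*(a\,dz_1\wedge\dots\wedge dz_n)$. Then
$$
\int_{D'}z^\alpha\bar z^\beta|a|^2\,dV=\langle Tz^\alpha,Tz^\beta\rangle=\int z^\alpha\bar z^\beta\,d\mu ,
$$
and determinacy gives the result.
\end{proof}

\section{Proof of the main theorem}\label{proofsec}

The existence part of Theorem \ref{main} will be derived from the following statement about arbitrary weights.

\begin{thm}\label{general}
Let $n\geq2$, and let $\varphi:\C^n\to[\log2,\infty)$ be continuous with
\begin{equation}\label{krein}
I:=\int_{\C^n}\frac{\varphi(z)}{(1+|z|)^{2n+1}}\,dV(z)<\infty .
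\end{equation}
Then there is a domain $\Omega\subset\C^n$ such that restriction is a unitary map from $\F_\varphi$ onto $A^2(\Omega)$. In particular, $K_\Omega=K_\varphi$ on $\Omega\times\Omega$.
\end{thm}

In \S\ref{sub1} and \S\ref{sub2} we allow $n=1$, and we use the following notation.
\begin{itemize}
\item $\varphi\geq\log 2$ is continuous and satisfies \eqref{krein}, and $w=e^{-\varphi}$. Thus $0<w\leq1/2$.
\item $d=2n$, and $\C^n$ is identified with $\R^d$.
\item $\E$ is the real linear span of the functions $|f|^2$ with $f\in\F_\varphi$. It is contained in $L^1(w\,dV)$.
\item $\|u\|_R=\sup_{B_R}(|u|+|\nabla u|)$.
\item $A_j=\{j<|z|<j+1\}$ for $j\geq0$.
\end{itemize}

\subsection{An estimate from the exterior of a ball}\label{sub1}

We use the following classical inequality \cite[Section III.E]{Ko}. If $G$ is an entire function on $\C$ with $\log^+|G(\tau)|=o(|\tau|)$ and $\int_\R(1+t^2)^{-1}\log^+|G(t)|\,dt<\infty$, then
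\begin{equation}\label{poisson}
\log|G(i)|\leq\frac1\pi\int_\R\frac{\log|G(t)|}{1+t^2}\,dt .
\end{equation}

\begin{lem}\label{growth}
Every $f\in\F_\varphi$ satisfies $\log^+|f(z)|=o(|z|)$. Every $u\in\E$ extends from $\R^d$ to an entire function on $\C^d$, and for all $a,b\in\R^d$,
\begin{equation}\label{line}
\log|u(a+ib)|\leq\frac1\pi\int_\R\frac{\log|u(a+tb)|}{1+t^2}\,dt .
\end{equation}
\end{lem}

\begin{proof}
For $r\geq1$ put $H(r)=|B_r|^{-1}\int_{B_{2r}}\varphi\,dV$. By \eqref{krein}, Fubini's theorem gives $\int_1^\infty H(r)r^{-2}dr<\infty$, and dominated convergence gives $H(r)=o(r)$.

Let $0\neq f\in\F_\varphi$ and $|z|\leq r$. Average $\log|f|^2=\log(|f|^2w)+\varphi$ over the ball of radius $r$ about $z$. Subharmonicity and Jensen's inequality yield
$$
\log|f(z)|^2\leq\log\big(\|f\|_\varphi^2/|B_1|\big)+H(r).
$$
This proves the first assertion.

Write $z=\xi+i\eta$ with $\xi,\eta\in\R^n$. The function $|f|^2$ has the entire extension $f(\xi+i\eta)\overline{f(\bar\xi+i\bar\eta)}$ to $(\xi,\eta)\in\C^d$. Hence each $u\in\E$ extends to $\C^d$, with $\log^+|u(x)|\leq C_u+H(r)$ for $|x|\leq r/2$. Let $G(\tau)=u(a+\tau b)$ and $c=1+2|a|+2|b|$. Then $\log^+|G(\tau)|\leq C_u+H(c+c|\tau|)$, so \eqref{poisson} applies.
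\end{proof}

Elements of $\E$ may change sign, so the next estimate is not a consequence of the maximum principle. We obtain it by applying \eqref{line} only to lines that miss $B_R$.

\begin{pro}\label{exterior}
For every $R>0$ there is a constant $C(R)$ such that
$$
\|u\|_R\leq C(R)\int_{|y|>R}|u|\,w\,dV,\qquad u\in\E .
$$
\end{pro}

\begin{proof}
Fix $x_0\in\C^d$ with $|x_0|\leq R+1$. Put $\ell=2R+3$ and $v=(1,i,0,\dots,0)\in\C^d$. Choose independently a point $x$ uniformly in the unit ball of $\C^d$ about $x_0$, an angle $\theta$ uniformly in $[0,2\pi]$, and a number $t\in\R$ with law $dt/\pi(1+t^2)$. Define $a,b,y\in\R^d$ by
$$
a+ib=x+\ell e^{i\theta}v,\qquad y=a+tb,
$$
and let $\sigma$ be the law of $y$. We claim that $\sigma$ has a density $k$ with
\begin{equation}\label{density}
k(y)=0\ \text{ for }|y|\leq R,\qquad k(y)\leq C_1(1+|y|)^{-d-1},
\end{equation}
where $C_1$ depends only on $R$ and $d$.

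Write $e^{i\theta}v=\alpha+i\beta$, with $\alpha,\beta\in\R^d$ orthonormal, and put $s=\sqrt{1+t^2}$. Then
$$
y=(\operatorname{Re}x+t\operatorname{Im}x)+\ell(\alpha+t\beta).
$$
The first term has length at most $|x|s\leq(R+2)s$, and the second has length $\ell s$. Therefore
$$
(R+1)s\leq|y|\leq(3R+5)s .
$$
The map $x\mapsto(\operatorname{Re}x+t\operatorname{Im}x)/s$ is an orthogonal projection of $\R^{2d}$ followed by an isometry onto $\R^d$. So, given $\theta$ and $t$, the density of $y$ is at most $c_ds^{-d}$. Integrating against $dt/\pi s^2$ over the set where $s\geq|y|/(3R+5)$ proves \eqref{density}.

Since $\log^+|u|\leq|u|w+\varphi$, the function $\log^+|u|$ is $\sigma$-integrable, which justifies the use of Fubini's theorem below. Apply the sub-mean value inequality in $x$, then in $\theta$, and then \eqref{line}. With Jensen's inequality and \eqref{density}, we get
\begin{align*}
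\log|u(x_0)|\leq\int\log|u|\,d\sigma&=\int\log(|u|w)\,d\sigma+\int\varphi\,d\sigma\\
&\leq\log\Big(C_1\int_{|y|>R}|u|\,w\,dV\Big)+C_1I .
\end{align*}
This bounds $u$ on the ball of radius $R+1$ in $\C^d$. The Cauchy estimates complete the proof.
\end{proof}

\subsection{Replacing the weight by a set}\label{sub2}

We first record the familiar fact that densities between $0$ and $1$ are weak limits of characteristic functions.

\begin{lem}\label{cubes}
Let $\rho:A_j\to(0,3/4]$ be measurable and let $\epsilon>0$. There is a finite union $E\subset A_j$ of pairwise disjoint closed cubes such that $|E|\leq\int_{A_j}\rho\,dV$ and
$$
\Big|\int_Eu\,dV-\int_{A_j}u\rho\,dV\Big|\leq\epsilon\|u\|_{j+1},\qquad u\in C^1(\R^d).
$$
\end{lem}

\begin{proof}
Take a cubical grid of mesh $m$. Replace each closed grid cube $Q\subset A_j$ by the concentric cube of volume $\int_Q\rho\,dV<|Q|$, and let $E$ be the union of these smaller cubes. The error is at most $(m\sqrt d\,|A_j|+|A_j\setminus\bigcup Q|)\|u\|_{j+1}$. The factor in parentheses tends to zero with $m$.
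\end{proof}

The next proposition describes a recursion. At each stage it prescribes a set $E_j$, and leaves us free to add any further set of small measure. That freedom will be used to control the topology and the Bergman space of the limit.

\begin{pro}\label{scheme}
There are numbers $\delta_j>0$, $j\geq0$, depending only on $\varphi$, with the following property. Fix numbers $0<\epsilon_j\leq\delta_j$ and put $\Omega_0=\emptyset$. Given $\Omega_0,\dots,\Omega_j$, one can choose a finite union $E_j\subset A_j$ of pairwise disjoint closed cubes in such a way that, however the open sets $\Omega_{j+1}$ are then chosen subject to
\begin{equation}\label{rule}
\Omega_j\cup E_j\subset\Omega_{j+1}\subset B_{j+1},\qquad|\Omega_{j+1}\setminus(\Omega_j\cup E_j)|\leq\delta_j ,
\end{equation}
the union $\Omega=\bigcup_j\Omega_j$ satisfies the following.
\begin{enumerate}[{\rm (i)}]
\item $\int_\Omega|f|^2\,dV=\|f\|_\varphi^2$ for all $f\in\F_\varphi$.
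\item $\int_{A_j}uw\,dV\leq2\int_{E_j}u\,dV+2\epsilon_j\|u\|_{j+1}$ for all $j$ and all nonnegative $u\in C^1(\R^d)$.
\item $\int_\Omega\gamma(|z|)\,dV\leq2\int_{\C^n}\gamma(|z|+1)\,w\,dV$ for all nondecreasing $\gamma\geq0$.
\end{enumerate}
\end{pro}

\begin{proof}
With the constants of Proposition \ref{exterior}, set
$$
\delta_j=\min\Big\{\frac{2^{-j-3}}{C(j+1)},\ \frac12\int_{A_j}w\,dV\Big\}.
$$
Along with the sets, we construct measurable functions $\rho_j$ on $\{|z|>j\}$ such that
\begin{gather}
|\rho_j-w|\leq\tfrac12(1-2^{-j})\,w,\label{inv1}\\
\int_{\Omega_j}u\,dV+\int_{|z|>j}u\rho_j\,dV=\int_{\C^n}uw\,dV,\qquad u\in\E.\label{inv2}
\end{gather}
We begin with $\rho_0=w$.

Suppose that $\Omega_j$ and $\rho_j$ are given. By \eqref{inv1}, $w/2\leq\rho_j\leq3w/2\leq3/4$. Let $E_j$ be the set that Lemma \ref{cubes} provides for $\rho_j$ and $\epsilon_j$, and let $\Omega_{j+1}$ satisfy \eqref{rule}. Consider the linear functional
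$$
\Lambda(u)=\int_{A_j}u\rho_j\,dV-\int_{\Omega_{j+1}\setminus\Omega_j}u\,dV,\qquad u\in\E .
$$
Since $\Omega_j\subset B_j$, the set $\Omega_{j+1}\setminus\Omega_j$ consists of $E_j$ and a subset of $B_{j+1}$ of measure at most $\delta_j$. By Proposition \ref{exterior},
$$
|\Lambda(u)|\leq(\epsilon_j+\delta_j)\|u\|_{j+1}\leq2^{-j-2}\int_{|z|>j+1}|u|\,w\,dV .
$$
The Hahn--Banach theorem, applied in $L^1(\{|z|>j+1\},w\,dV)$, gives a real measurable function $g$ with $|g|\leq2^{-j-2}$ and
$$
\Lambda(u)=\int_{|z|>j+1}ugw\,dV,\qquad u\in\E .
$$
Put $\rho_{j+1}=\rho_j+gw$ on $\{|z|>j+1\}$. Then \eqref{inv1} and \eqref{inv2} hold for $j+1$.

To prove (i), take $u=|f|^2$ in \eqref{inv2}. The first term increases to $\int_\Omega|f|^2dV$. The second is at most $\frac32\int_{|z|>j}|f|^2w\,dV$, which tends to zero. Statement (ii) follows from $w\leq2\rho_j$ and the choice of $E_j$. Finally,
$$
|\Omega_{j+1}\setminus\Omega_j|\leq|E_j|+\delta_j\leq2\int_{A_j}w\,dV .
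$$
Hence $\int_\Omega\gamma(|z|)\,dV\leq2\sum_j\gamma(j+1)\int_{A_j}w\,dV$, which gives (iii).
\end{proof}

\subsection{Finishing the proof}\label{sub3}

By (i), restriction embeds $\F_\varphi$ isometrically in $A^2(\Omega)$. It remains to make $\Omega$ connected and to exclude all other holomorphic functions.

\begin{proof}[\bf Proof of Theorem \ref{general}]
Choose $0<\tau_j<1/4$ so small that the shells
$$
S_j=\{j+\tfrac12<|z|<j+\tfrac12+\tau_j\}
$$
have measure less than $\delta_j/4$. There are constants $L_j$ such that every entire function $G$ satisfies
\begin{equation}\label{shell}
\big\||G|^2\big\|_{j+1}\leq L_j\int_{S_{j+1}}|G|^2\,dV .
\end{equation}
Indeed, the mean value inequality bounds $G$ on the middle sphere of $S_{j+1}$, and the maximum principle and the Cauchy estimates then bound $G$ and $\nabla G$ on $B_{j+1}$. We run the recursion of Proposition \ref{scheme} with $\epsilon_j=\min\{\delta_j,1/L_j\}$.

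Choose $0<r_0<1/4$ with $|B_{r_0}|<\delta_0/4$ and $\overline{B_{r_0}}\cap E_0=\emptyset$. Fix $s\in(0,1)$, and let $e_1,\dots,e_n$ be the standard basis of $\C^n$. Let $Q_s\subset B_{3r_0/4}$ be the union of the $n$ disjoint closed balls with centers $r_0e_k/2$ and radii $sr_0/(8k)$, $1\leq k\leq n$. The sets $Q_s$ will serve later to tell our domains apart. Note that $E_0$ and $r_0$ do not depend on $s$.

At stage $j$, let $\Gamma_j$ be the union of $E_j$ with the following radial segments. One segment joins the center of each cube of $E_j$ to the middle sphere of $S_j$. One more joins the middle sphere of $S_{j-1}$ to that of $S_j$; when $j=0$, it starts on the sphere $|z|=7r_0/8$ instead. Then $\Gamma_j$ is a compact subset of $B_{j+1}\setminus Q_s$ and $|\Gamma_j\setminus E_j|=0$. Let $N_j$ be the open $\eta_j$-neighborhood of $\Gamma_j$, with $\eta_j$ so small that $N_j\subset B_{j+1}\setminus Q_s$ and $|N_j\setminus E_j|<\delta_j/4$. Put
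$$
\Omega_1=(B_{r_0}\setminus Q_s)\cup S_0\cup N_0,\qquad\Omega_{j+1}=\Omega_j\cup S_j\cup N_j\quad(j\geq1).
$$
These open sets are connected and satisfy \eqref{rule}. Their union is a domain $\Omega=\Omega^s$ that contains the origin, and
\begin{equation}\label{marker}
B_{r_0}\setminus\Omega^s=Q_s .
\end{equation}

Let $g\in\mathcal O(\Omega)$ and $j\geq1$. Since $n\geq2$, Hartogs' theorem extends $g|_{S_j}$ to a holomorphic function $G_j$ on the ball $B_{j+1/2+\tau_j}$. Inside this ball, the connected set $\Omega_j$ is joined to $S_j$ by a segment contained in $\Omega$. So $G_j=g$ on $\Omega_j$. The functions $G_j$ therefore agree with one another and define an entire extension $G$ of $g$.

If $g\in A^2(\Omega)$, then (ii), \eqref{shell} and $\epsilon_jL_j\leq1$ give
$$
\int_{\C^n}|G|^2w\,dV\leq2\sum_{j\geq 0}\int_{E_j}|g|^2\,dV+2\sum_{j\geq 0}\int_{S_{j+1}}|g|^2\,dV\leq4\int_\Omega|g|^2\,dV .
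$$
Thus $G\in\F_\varphi$. So restriction is onto, and it is isometric by (i).
\end{proof}

To compare the domains $\Omega^s$, we determine the local isometries of $\omega_\varphi$.

\begin{lem}\label{unitary}
Let $\varphi\geq\log2$ be a radial weight satisfying \eqref{int}. Every local holomorphic isometry of $(\C^n,\omega_\varphi)$, defined on a connected open set, is the restriction of a unitary linear map.
\end{lem}

\begin{proof}
In polar coordinates, \eqref{int} is equivalent to \eqref{krein}, so Lemma \ref{growth} is available. Apply Lemma \ref{calabi}, with $H_1=H_2=\F_\varphi$, to the isometry and to a local inverse of it. We obtain entire maps that are inverse to each other, and so an automorphism $F$ of $\C^n$. We also obtain $\psi\in\F_\varphi$ with
$$
K_\varphi(z,z)=|\psi(z)|^2K_\varphi(F(z),F(z)).
$$
By real analyticity this holds on all of $\C^n$, so $\psi$ has no zeros. By Lemma \ref{growth}, the harmonic function $\log|\psi|$ is bounded above by $o(|z|)$. Hence it is constant.

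Now $K_\varphi(z,z)$ is a power series in $|z|^2$ with positive coefficients. As $F$ is bijective, comparing the minima of the two sides gives $|\psi|=1$. It follows that $|F(z)|=|z|$. By Liouville's theorem $F$ is linear, and so it is unitary.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
Clearly (3) implies (2). If (2) holds, then $A^2(\Omega)$ contains the polynomials by Lemma \ref{calabi}. So $\Omega$ is Bergman-nondegenerate, and (1) holds.

Assume (4). Adding a constant to $\varphi$ multiplies $K_\varphi$ by a constant, so we may suppose that $\varphi\geq\log2$. The domains $\Omega^s$, $0<s<1$, constructed above all have Bergman kernel $K_\varphi$. Let $F$ be a biholomorphism between complements of Bergman-negligible subsets of $\Omega^s$ and $\Omega^t$. It preserves $\omega_\varphi$, so it is unitary by Lemma \ref{unitary}. By \eqref{marker}, $F(Q_s)$ and $Q_t$ differ by a null set. Both are finite unions of closed balls, so they are equal. Comparing radii gives $s=t$ and $F(e_k)=e_k$ for all $k$. Thus $F$ is the identity, which proves (3).

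Finally, assume (1) and suppose that (4) fails. By Lemma \ref{determinate}, Lemma \ref{embed} applies with $X=\C^n$ and $w=e^{-\varphi}$. It gives a domain $D'$ of full measure in $\C^n$ on which $\varphi=-\log|a|^2$ is pluriharmonic. For $z\in D'\setminus\{0\}$, the function $h$ is therefore smooth near $|z|$. Since $n\geq2$, there is a unit vector $\xi$ with $\langle\xi,z\rangle=0$, and the Levi form of $\varphi$ at $z$ takes the value $h'(|z|)/(2|z|)$ on $\xi$. Hence $d\varphi=0$ on $D'$. As $D'$ is connected and dense, $\varphi$ is constant, a contradiction.
\end{proof}

\section{Proof of Corollaries \ref{cor1} and \ref{cor2}}\label{corsec}

Adding a constant to $\varphi$ does not change $\D_\varphi$, so we assume $h\geq0$. When \eqref{int} holds, put
$$
\tilde h(r)=h\big(\sqrt n\,(r+1)\big)+\sqrt r+\log2 .
$$
Since $\log(e^t+1)$ and $e^{t/2}$ are convex in $t$, the function $\tilde h(|z|)$ is a radial weight in every dimension, and it again satisfies \eqref{int}. By Proposition \ref{scheme}(iii), any set $\Omega$ constructed from this weight satisfies
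\begin{equation}\label{decay}
\int_\Omega e^{h(\sqrt n\,|z|)}\,dV\leq\int e^{-\sqrt{|z|}}\,dV<\infty .
\end{equation}

\begin{proof}[\bf Proof of Corollary \ref{cor1}]
For part (2), take the domains $\Omega^s$ of the weight $\tilde h(|z|)$. They lie in $\D_\varphi$ by \eqref{decay}, and their other properties were established in \S\ref{sub3}.

For part (1), the measure $\chi_D\,dV$ is determinate by Lemma \ref{determinate}. If $K_{D'}=K_D$ on an open set, then Lemma \ref{calabi} applies with $f=\mathrm{id}$ and $\psi=1$. It shows that the monomials belong to $A^2(D')$ and have the same inner products on $D'$ as on $D$. So $\chi_{D'}=\chi_D$ almost everywhere.

Now suppose that the polynomials are dense in $A^2(D)$, and let $f$ be a local isometry from $M$ to $D$. By Lemma \ref{embed}, $f$ extends to a biholomorphism onto a domain $D'$, with $|a|^2\chi_{D'}=\chi_D$ almost everywhere. Thus $D$ and $D'$ differ by a null set, and $a$ is a unimodular constant. Since $T$ is onto, the polynomials are dense in $A^2(D')$ too. A sequence of polynomials that converges in $A^2(D)$ or in $A^2(D')$ also converges in $A^2(D\cup D')$. Hence the elements of both spaces extend to $D\cup D'$.
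\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{cor2}]
If the monomials are orthogonal on $D$ and $R$ is a rotation, then $\chi_D\,dV$ and $\chi_{R(D)}\,dV$ have the same moments. Part (1) therefore follows from Lemma \ref{determinate}.

For part (2), we apply Proposition \ref{scheme} in the plane, with the weight $\tilde h(|z|)$ and $\epsilon_j=\delta_j$. By a \emph{polygon} we mean the closed region bounded by a simple closed polygonal curve. Finitely many pairwise disjoint polygons in an open disc $B$ can be enclosed in the interior of a single polygon in $B$, with arbitrarily small additional area. Indeed, their complement in $B$ is connected, so two of them can be joined through it by a simple polygonal arc. A thin regular neighborhood of these two polygons and the arc is a polygon disjoint from the others, and we continue by induction.

Accordingly, we may take $\Omega_1$ to be the interior of a polygon $P_1\subset B_1$ satisfying \eqref{rule}. By attaching a thin spike, we arrange that $P_1$ has a unique point farthest from the origin. No nontrivial rotation preserves $P_1$, so by continuity
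$$
c=\min_{2\pi/3\leq\theta\leq4\pi/3}|\Omega_1\,\triangle\,e^{i\theta}\Omega_1|>0 .
$$
For $j\geq1$, let $\Omega_{j+1}$ be the interior of a polygon $P_{j+1}\subset B_{j+1}$ that encloses $P_j$ and the squares of $E_j$, with additional area less than $\min\{\delta_j,2^{-j-2}c\}$. The increasing union $\Omega$ of these sets is a simply connected domain. By Proposition \ref{scheme}(i) and polarization,
$$
\int_\Omega z^k\bar z^l\,dV=\int_\C z^k\bar z^le^{-\tilde h(|z|)}\,dV=0,\qquad k\neq l .
$$

We have $|(\Omega\cap B_1)\setminus\Omega_1|\leq c/4$, and hence $|\Omega\,\triangle\,e^{i\theta}\Omega|\geq c/2$ for $2\pi/3\leq\theta\leq4\pi/3$. Every nontrivial rotation of the plane has a power whose angle lies in this interval. So no nontrivial rotation preserves $\Omega$ up to a null set.

Put $D=\Omega^n$. By Fubini's theorem, the monomials are orthogonal on $D$, and no nontrivial rotation preserves $D$ up to a null set. Since $h(|z|)\leq\sum_kh(\sqrt n\,|z_k|)$, the bound \eqref{decay} shows that $D\in\D_\varphi$.
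\end{proof}

\section{Examples}\label{exsec}

The following examples illustrate the three parts of Remark \ref{rmk}.

\begin{example}
For $\varphi=|z|^p$ with $p>0$, integration in polar coordinates gives the kernel of Mittag-Leffler type
$$
K_\varphi(z,\zeta)=\frac{p}{2\pi^n}\sum_{k=0}^\infty\frac{(k+n-1)!}{k!\,\Gamma\big(2(k+n)/p\big)}\,\langle z,\zeta\rangle^k .
$$
By Theorem \ref{main}, a multiple of this function is the Bergman kernel of a domain in $\C^n$, $n\geq2$, exactly when $p<1$. In that case the domain can be chosen to have no automorphism other than the identity, although its kernel is invariant under the whole unitary group.
\end{example}

\begin{example}
Let $n\geq2$, and let $\varphi$ be any continuous function with $\log2\leq\varphi\leq C(1+|z|)^p$ for some $p<1$. By Theorem \ref{general}, $\F_\varphi$ is the Bergman space of a domain. The choice $\varphi=(m+n+1)\log(1+|z|^2)+\log2$, with $m$ a positive integer, gives a multiple of the kernel $(1+\langle z,\zeta\rangle)^m$. Thus the known existence of Bergman metrics of constant positive holomorphic sectional curvature \cite{HL, BGNX} is a finite dimensional case of Theorem \ref{general}.
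\end{example}

\begin{example}\label{ex3}
Let $n=1$, and suppose that $K_\Omega=cK_\varphi$ for a radial weight $\varphi$. By Lemma \ref{calabi}, $\Omega$ has finite area and every element of $A^2(\Omega)$ extends to an entire function. The domain must be unbounded, since otherwise $1/(z-a)\in A^2(\Omega)$ for large $|a|$.

Choose a compact set $E\subset\C\setminus\Omega$ of positive area, and put $g(z)=\int_E(z-\zeta)^{-1}dV(\zeta)$. This function is bounded and holomorphic off $E$, so it lies in $A^2(\Omega)$. Its entire extension agrees with $g$ on the unbounded component of $\C\setminus E$, and is therefore asymptotic to $|E|/z$ at infinity. This contradicts Liouville's theorem. So in the plane one can prescribe the inner products of the polynomials, as in Corollary \ref{cor2}, but not the whole Bergman space.
\end{example}

\end{document}
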